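# Elliptic Genera of Calabi-Yau Manifolds with a Given Hodge Diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every sufficiently large dimension $d$ there are simply connected projective manifolds with holonomy $SU(d)$ which have the same Hodge numbers and different elliptic genera. The number of elliptic genera compatible with one Hodge diamond grows faster than any power of $d$. The examples are fibred over a product of projective spaces and differ in how one component of the discriminant is split into smooth divisors.

## 1. Introduction

Hodge numbers and the elliptic genus give two numerical tests for a pair of Calabi-Yau manifolds to be mirror partners, or to be two phases of one conformal field theory. The tests overlap, since the constant term in $q$ of the elliptic genus is the $\chi_y$-genus. This paper asks whether the second test can distinguish manifolds that the first cannot.

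Borisov and Libgober studied this question in [BL1]. They showed that elliptic genera of Calabi-Yau $d$-folds span the space of weak Jacobi forms of weight $0$ and index $d/2$. It follows that Hodge numbers determine the elliptic genus for $d<12$ and $d=13$. In the other dimensions they found manifolds with equal $\chi_y$-genera and distinct elliptic genera. Those manifolds are disjoint unions of products, so the result concerns linear relations in a cobordism ring. Later results, such as those of Totaro [T] on flops, of Kotschick and Schreieder [KS] on Hodge and Chern numbers, and of Limonchenko, Lü and Panov [LLP] on Calabi-Yau generators of $SU$-bordism, are also linear.

Linear statements do not decide the question for actual Calabi-Yau manifolds. These are expected to form finitely many families in each dimension, and on a finite set one invariant may determine another without any linear relation between them. Moreover, a blow-up, the usual way of adjusting invariants of a connected variety, destroys the condition $c_1=0$. We know of no earlier connected example.

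From now on a *Calabi-Yau manifold* is a connected, simply connected projective manifold of dimension $d$ with holonomy $SU(d)$. Fix an even $e\ge 12$. For all large $d$ we construct Calabi-Yau $d$-folds $X_\lambda$ such that
$$Ell(X_\lambda)=Ell(X_0)+\kappa\cdot\lambda,\qquad \kappa\neq0. \tag{$*$}$$
Here $\lambda$ runs over the points of a lattice of Jacobi forms of index $e/2$ that lie in a ball of radius proportional to $d$. Whenever $\lambda$ vanishes at $q=0$, all Hodge numbers of $X_\lambda$ and $X_0$ agree.

Section 2 collects the results that we use. In Section 3 we attach a Calabi-Yau manifold to a product of projective spaces $B$ and a decomposition $-mK_B=L_1+\dots+L_l$. Its fibres over $B$ belong to the mirror family of the degree $m$ hypersurface in $\mathbf P^{m-1}$ (cf. [Ba]). Since $m$ can grow while $B$ stays fixed, there is room for many decompositions. Section 4 treats the Hodge numbers by the method of Danilov and Khovanskii [DK].

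In Section 5 we change exactly one power sum of the classes $c_1(L_j)$. Multidegrees with coinciding power sums were used by Libgober and Wood [LW] to compare complete intersections. Here the change is chosen by Poincaré duality so that it imitates a prescribed $SU$-bordism class. This turns the disjoint unions of [BL1] into modifications of one connected manifold. Formula $(*)$ and its consequences are derived in Section 6.

The dimensions produced by the proof are very large, and we do not decide whether an example exists for $d=12$. Two deeper questions also remain open: whether there are finitely many elliptic genera in each dimension, and whether the elliptic genus is a derived invariant. For recent work on the related questions about Picard and Hodge numbers see [X] and [A].

## 2. Genera and Hodge polynomials

All varieties are complex. Let $Q(x)$ be a power series over a $\mathbf Q$-algebra, with $Q(0)$ invertible. For a bundle $V$ with Chern roots $x_i$ put $Q(V)=\prod Q(x_i)$ and $s_j(V)=\sum x_i^j$. The associated genus is $\varphi_Q(M)=\int_MQ(T_M)$. We need three cases. The series
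$$Q_{ell}(x)=y^{-1/2}\,x\prod_{n\ge1}\frac{(1-yq^{n-1}{\rm e}^{-x})(1-y^{-1}q^n{\rm e}^{x})}{(1-q^{n-1}{\rm e}^{-x})(1-q^n{\rm e}^{x})},$$
with coefficients in the domain $R=\mathbf Q(y^{1/2})[[q]]$, gives the elliptic genus $Ell(M)$. Its value $Q_0$ at $q=0$ gives
$$\varphi_{Q_0}(M)=y^{-\dim M/2}\sum_{i,j}(-1)^{i+j}h^{i,j}(M)\,y^i .$$
The series $1+x$ gives the Euler characteristic $\chi(M)$, which is also the value of $\varphi_{Q_0}(M)$ at $y=1$.

For even $e$, let $J_e\subset R$ be the $\mathbf Q$-span of the elliptic genera of smooth projective $e$-folds with $c_1=0$. Let $J_e^0$ be the subspace of elements vanishing at $q=0$.

**Theorem 2.1.** ([BL1, Sections 3 and 4]) The space $J_e\otimes\mathbf C$ is the space of weak Jacobi forms of weight $0$ and index $e/2$. Its dimension is the number of pairs of integers $\alpha,\beta\ge0$ with $2\alpha+3\beta\le e/2$.

Let $\Delta$ be the cusp form of weight $12$, and let $\phi_{-2,1}$ be the weak Jacobi form of weight $-2$ and index $1$ (cf. [EZ]). Then $\xi=\Delta\phi_{-2,1}^6$ has weight $0$ and index $6$, and it vanishes at $q=0$. Hence $\xi J_{e-12}\subset J_e^0$. In particular $J^0_{12}\ne0$, and $\dim J_e^0$ tends to infinity with $e$.

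**Theorem 2.2.** ([BL2], [W]) Birational smooth projective varieties with trivial canonical class have equal elliptic genera.

For any variety $V$ let $E(V)=\sum e^{i,j}(V)t_1^it_2^j$ be the Hodge-Deligne polynomial of cohomology with compact supports. It is additive over stratifications and multiplicative in Zariski locally trivial bundles. If $V$ is smooth and projective, then $e^{i,j}=(-1)^{i+j}h^{i,j}$.

**Lemma 2.3.** Let $U\subset\mathbf P^N$ be a smooth connected locally closed subvariety of dimension $d+1\ge3$, and let $H$ be a general hyperplane. Then $\pi_1(U\cap H)=\pi_1(U)$, and
$$e^{i,j}(U\cap H)=e^{i+1,j+1}(U)\quad\text{for } i+j>d.$$

*Proof.* The pair $(U,U\cap H)$ is $d$-connected by the Lefschetz theorem for quasi-projective varieties [GM, Part II]. This gives the first claim. By Poincaré duality it also shows that the Gysin map $H^n_c(U\cap H)(-1)\to H_c^{n+2}(U)$ is an isomorphism for $n>d$. Since $H_c^n$ has weights at most $n$, only these degrees contribute to the two numbers. $\bullet$

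## 3. Calabi-Yau manifolds attached to a decomposition of $-mK_B$

Let $B$ be a product of projective spaces, of dimension $b\ge2$, and put $L=K_B^{-1}$. Fix $m\ge3$ and ample line bundles $L_1,\dots,L_l$ with
$$L_1\otimes\dots\otimes L_l\cong L^{m}.$$
Write $v_j=c_1(L_j)$ and $p_i=\sum_jv_j^i$, so that $c_1(B)=p_1/m$. Choose general sections $f_j$ of $L_j$, with divisors $D_j$. Their union $D$ has simple normal crossings.

Let $P\to B$ be the bundle of lines in $L^{\oplus m}\oplus\mathcal O$. Its homogeneous coordinates are sections $y_1,\dots,y_m$ of $H=\mathcal O(1)\otimes L$ and a section $w$ of $\mathcal O(1)$. We have $K_P=-(m+1)H$. Therefore the hypersurface
$$\bar Y=\{y_1\cdots y_m=w^mf_1\cdots f_l\}\subset P$$
has anticanonical class $H$. The sections of $H$ are spanned by the $y_i$ and the products $gw$ with $g\in H^0(B,L)$. They have no common zero, and they embed the open set $\{w\ne0\}$.

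To resolve $\bar Y$, consider the affine toric hypersurface
$$A=\{y_1\cdots y_m=w^mz_1\cdots z_l\}\subset\mathbf A^{m+1+l}.$$
It is smooth in codimension one, hence normal. Its cone consists of the nonnegative vectors $(a_1,\dots,a_m;\beta;\alpha_1,\dots,\alpha_l)$ with $\sum a_i=m\beta+\sum\alpha_j$. Let $\sigma_n$ denote the standard $n$-simplex. The section of the cone by $\beta+\sum\alpha_j=1$ is the Cayley polytope of $m\sigma_{m-1}$ and $l$ copies of $\sigma_{m-1}$.

Every affine toric local complete intersection has a projective crepant toric resolution [DHZ]. For each pair $(l,m)$ fix such a resolution $\tilde A\to A$. Remove from $\tilde A$ the preimage of $\{y_1=\dots=y_m=w=0\}$, and divide by the free action of $\mathbf C^*$ that scales $(y,w)$. The result is a smooth variety $\mathcal Y$, projective over the space $\mathbf A^l$ with coordinates $z_j$.

The group
$$\Gamma=\{(t,t_1,\dots,t_l)\in(\mathbf C^*)^{l+1}:\ t^m=t_1\cdots t_l\}$$
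acts on $\mathcal Y$ by $y_i\mapsto ty_i$ and $z_j\mapsto t_jz_j$. The bundles $L,L_1,\dots,L_l$ define a principal $\Gamma$-bundle $\Pi\to B$. The sections $f_j$ define an equivariant map $\Pi\to\mathbf A^l$, which is smooth because $D$ has simple normal crossings. Consequently
$$Y=(\Pi\times_{\mathbf A^l}\mathcal Y)/\Gamma$$
is a projective crepant resolution of $\bar Y$.

**Definition 3.1.** The manifold $X=X(B;L_1,\dots,L_l)$ is the preimage in $Y$ of a general member of $|H|$. Its dimension is $d=b+m-2$.

After rescaling the $y_i$ and $f_1$, the equation of $X$ becomes
$$y_1+\dots+y_m=gw .$$
The divisor $G=\{g=0\}\subset B$ is smooth, and $D+G$ has simple normal crossings.

**Proposition 3.2.** $X$ is a Calabi-Yau manifold.

*Proof.* It is smooth by Bertini's theorem, and $K_X$ is trivial by adjunction. The variety $Y$ is rational. So $H^i(\mathcal O_Y)=0$ for $i>0$, and $H^i(K_Y)=0$ for $i\le d$. The sequence $0\to K_Y\to\mathcal O_Y\to\mathcal O_X\to0$ then shows that $X$ is connected and that $H^i(\mathcal O_X)=0$ for $0<i<d$.

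Let $U$ be the smooth locus of $\bar Y\cap\{w\ne0\}$. A crepant resolution is an isomorphism over $U$. The general fibre of $U\to B$ is a torus $(\mathbf C^*)^{m-1}$, and every fibre has a point where the map is smooth. By [N, Lemma 1.5] and $\pi_1(B)=1$, the fundamental group of this torus maps onto $\pi_1(U)$.

The fundamental group of the torus is generated by orbits of the circle actions $(y_1,y_i)\mapsto(ty_1,t^{-1}y_i)$. Each action has a fixed point in $U$, namely a general point with $y_1=y_i=f_1=0$. Its orbits are therefore contractible in $U$, and $\pi_1(U)=1$.

By Lemma 2.3 the dense open subset $X\cap U$ is simply connected, and hence so is $X$. The Beauville-Bogomolov decomposition [Be] and the vanishing of $H^i(\mathcal O_X)$ now give holonomy $SU(d)$. $\bullet$

**Proposition 3.3.** There is a symmetric power series $\Phi\in R[[v_1,\dots,v_l]]$, depending only on $l$ and $m$, such that
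$$Ell(X)=\int_BQ_{ell}(T_B)\,\Phi(v_1,\dots,v_l).$$

*Proof.* Write $Q=Q_{ell}$. By adjunction,
$$Ell(X)=\int_YQ(T_Y)\,\frac{H}{Q(H)}.$$
The description of $Y$ as a fibre product gives $T_Y=T_B-\sum L_j+T_{\mathcal Y}$ in $K$-theory. Here $T_{\mathcal Y}$ stands for the bundle induced by the equivariant tangent bundle of $\mathcal Y$. The bundle $H$ is also induced by an equivariant bundle on $\mathcal Y$.

The rational $\Gamma$-equivariant Chow ring of $\mathbf A^l$ is $\mathbf Q[v_1,\dots,v_l]$. Using the proper map $\rho:\mathcal Y\to\mathbf A^l$, set
$$\Phi'=\rho_*\Big(Q(T_{\mathcal Y})\frac H{Q(H)}\Big)\prod_jQ(v_j)^{-1}.$$
Proper push-forward commutes with smooth base change. So the stated formula holds with $\Phi'$ in place of $\Phi$.

Reordering the pairs $(L_j,f_j)$ changes neither $\bar Y$ nor its hyperplane section. It therefore replaces $X$ by a birational Calabi-Yau manifold. By Theorem 2.2 the formula holds for every permutation of the variables of $\Phi'$. Let $\Phi$ be the average over these permutations. $\bullet$

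## 4. Hodge numbers and Euler characteristic

In this section we express the Hodge numbers of $X$ through data on $B$. For $I\subset\{1,\dots,l\}$ put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=B$. Let $D^{(j)}$ be the set of points of $B$ lying on exactly $j$ of the $D_i$. Let $Y^\circ\subset Y$ be the open set where $w$ and all the $y_i$ are nonzero. It is a torus bundle over $D^{(0)}$. Put $X^\circ=X\cap Y^\circ$.

Consider a point of $\bar Y\setminus Y^\circ$ lying over $D^{(j)}$, at which exactly $a\ge1$ of the $y_i$ vanish. The corresponding face of the polytope of $A$ is the Cayley polytope of $j$ copies of $\sigma_{a-1}$, together with $m\sigma_{a-1}$ if $w=0$. Its normalized volume is
$$h_{a-1}(1^j)\ \text{ if } w\ne0,\qquad h_{a-1}(1^j,m)\ \text{ if } w=0. \tag{1}$$
Here $h_n$ is the complete homogeneous symmetric polynomial, and $1^j$ means $j$ arguments equal to $1$.

Over each stratum the map $Y\to\bar Y$ is a union of torus bundles. The Hodge-Deligne polynomial of its fibre depends only on the face and not on the triangulation. The Euler characteristic of the fibre is the volume (1) (cf. [BD]).

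**Proposition 4.1.** For fixed $B$, $l$ and $m$, the Hodge numbers of $X$ are determined by $\varphi_{Q_0}(X)$ and the sums
$$\sum_{|I|=j}\varphi_{Q_0}(D_I),\qquad\sum_{|I|=j}\varphi_{Q_0}(D_I\cap G),\qquad 0\le j\le b. \tag{2}$$
Each of these quantities has the form $\int_BQ_0(T_B)\Psi(v)$, where $\Psi$ is a symmetric series independent of the bundles $L_i$.

*Proof.* The varieties $D_I$ and $D_I\cap G$ are smooth intersections of ample divisors. Their Hodge numbers outside the middle degree depend only on $B$ and $|I|$, and the middle ones are then read off from $\varphi_{Q_0}$. Thus the sums (2) determine $\sum_{|I|=j}E(D_I)$ and $\sum_{|I|=j}E(D_I\cap G)$. By inclusion and exclusion they determine $E(D^{(j)}\cap G)$ and $E(D^{(j)}\setminus G)$, and in particular $E(Y^\circ)$.

On a stratum of $\bar Y\setminus Y^\circ$ both sides of the equation of $\bar Y$ vanish, so only the linear equation $\sum y_i=gw$ remains. Its solutions form Zariski locally trivial bundles over the components of $D^{(j)}\cap G$ and $D^{(j)}\setminus G$. The fibres depend only on $m$, on $a$, and on whether $w$ and $g$ vanish. Hence $E(X\setminus X^\circ)$ is determined.

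By Lemma 2.3 the numbers $e^{i,j}(X^\circ)$ with $i+j>d$ are determined by $E(Y^\circ)$. This gives $h^{i,j}(X)$ for $i+j>d$, and by duality for $i+j<d$. The remaining Hodge numbers are read off from $\varphi_{Q_0}(X)$.

For $\varphi_{Q_0}(X)$ the last claim is Proposition 3.3 at $q=0$. For the first sum in (2), take for $\Psi$ the $j$-th elementary symmetric function of the series $v_i/Q_0(v_i)$. For the second sum, multiply it by $c_1/Q_0(c_1)$ with $c_1=p_1/m$. $\bullet$

A symmetric series $\Psi$ in $v_1,\dots,v_l$ is uniquely a power series in $p_1,\dots,p_l$. For $k\le l$ we write $[p_k]\Psi$ for the coefficient of the monomial $p_k$.

**Proposition 4.2.** There is a symmetric series $\Psi_\chi$, depending only on $l$ and $m$, with $\chi(X)=\int_Bc(T_B)\Psi_\chi(v)$. If $2\le k\le l$ and $m$ is sufficiently large in terms of $k$, then $[p_k]\Psi_\chi\neq0$.

*Proof.* Adjunction gives
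$$\sum_ju^j\chi(D^{(j)})=\sum_I(u-1)^{|I|}\chi(D_I)=\int_Bc(T_B)\prod_i\frac{1+uv_i}{1+v_i}. \tag{3}$$
The same formula holds for $D^{(j)}\cap G$ with the extra factor $c_1/(1+c_1)$, which is divisible by $p_1$.

The logarithmic tangent bundle of $(Y,Y\setminus Y^\circ)$ is an extension of the pull-back of $T_B(-\log D)$ by a trivial bundle. The divisor $X$ meets the boundary strata transversally. Since $\bar Y$ has class $mH$ in $P$,
$$\chi(X^\circ)=\int_P\frac{c(T_B)}{\prod(1+v_i)}\cdot\frac{mH^2}{1+H}.$$
The push-forward of $mH^2/(1+H)$ to $B$ is a power series in $c_1$ with constant term $(-1)^mm$.

The set $\{y_1+\dots+y_n=1\}\subset(\mathbf C^*)^n$ has Euler characteristic $(-1)^{n-1}$. So by (1), for $j\ge1$ the fibre of $X$ over a point of $D^{(j)}\setminus G$ has Euler characteristic
$$\gamma_j=\sum_{a=1}^{m-1}\binom ma(-1)^{m-a-1}h_{a-1}(1^j)+\sum_{a=1}^{m-2}\binom ma(-1)^{m-a}h_{a-1}(1^j,m).$$
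Define $\gamma_0$ by the same formula. Its first sum is $(-1)^mm$, the constant term found for $X^\circ$. Its second sum accounts for the points with $w=0$ over $D^{(0)}$.

Adding all contributions gives a series $\Psi_\chi$ as required. Modulo $p_1$, it is obtained from the product in (3) by replacing $u^j$ with $\gamma_j$. That product equals
$$\exp\sum_{i\ge1}\frac{(-1)^{i-1}}{i}(u^i-1)p_i .$$
Therefore
$$[p_k]\Psi_\chi=\frac{(-1)^{k-1}}k(\gamma_k-\gamma_0).$$

For fixed $j$ and $1\le a\le m$ we have
$$h_{a-1}(1^j,m)=\sum_{i<a}h_i(1^j)\,m^{a-1-i}=m^{a-1}\Big(1-\frac1m\Big)^{-j}+O(m^j),$$
because $h_i(1^j)\le(i+1)^j$. The binomial theorem gives
$$\sum_{a=1}^{m-2}\binom ma(-1)^{m-a}m^{a-1}=\frac{(m-1)^m-(-1)^m}m.$$
Hence
$$\gamma_k-\gamma_0=\frac{(m-1)^m-(-1)^m}m\Big(\Big(1-\frac1m\Big)^{-k}-1\Big)+O(m^k2^m),$$
with an implied constant depending only on $k$. This is positive for large $m$. $\bullet$

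**Remark 4.3.** For $m=5$ one finds $\gamma_0=200$, the Euler characteristic of the mirror quintic. For $m=3$ one finds $\gamma_j=3j$, as expected for a cycle of $3j$ rational curves.

## 5. Changing one power sum

Fix an even $e\ge12$ and put
$$B=(\mathbf P^e)^{2e},\qquad b=2e^2,\qquad k=b-e.$$
Note that $2k>b$. Let $\eta_1,\dots,\eta_{2e}$ be the hyperplane classes. They satisfy no relations in degrees up to $e$, and
$$s_i:=s_i(T_B)=(e+1)\sum_n\eta_n^i.$$
Let $S$ be the set of ample classes $\sum a_n\eta_n$ with integers $1\le a_n\le b+1$. For a function $\mu\in\mathbf Q^S$ put
$$p_i(\mu)=\sum_{v\in S}\mu(v)v^i\in H^{2i}(B,\mathbf Q).$$

**Lemma 5.1.** (a) The map $\mu\mapsto(p_0(\mu),\dots,p_b(\mu))$ from $\mathbf Q^S$ to $H^*(B,\mathbf Q)$ is surjective.

(b) There are a function $\mu:S\to\mathbf Z_{>0}$ and an integer $m_0>0$ with $p_1(\mu)=m_0c_1(B)$, such that the monomials of degree $e$ in
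$$s_1,\dots,s_e,\ p_2(\mu),\dots,p_e(\mu)$$
are linearly independent in $H^{2e}(B,\mathbf Q)$.

*Proof.* A polynomial of degree at most $b$ which vanishes on the grid $S$ is zero. Dually, the vectors $(1,v,\dots,v^b)$ with $v\in S$ span $\bigoplus_{i\le b}{\rm Sym}^iH^2(B,\mathbf Q)$. This proves (a), since $H^2$ generates the cohomology ring.

Let $W\subset\mathbf Q^S$ be the subspace where $p_1(\mu)$ is proportional to $c_1(B)$. The independence in (b) is a Zariski open condition on $W$. To see that it can be satisfied, use (a) to choose $\mu$ with $p_1(\mu)=0$ and $p_i(\mu)=\eta_i^i$ for $2\le i\le e$. As polynomials, $s_1,\dots,s_e$ are algebraically independent over $\mathbf Q(\eta_2,\dots,\eta_e)$, because $e+1$ variables remain. So the condition holds for this $\mu$.

By symmetry $W$ contains the constant function $1$. Thus the positive functions are Zariski dense in $W$, and one of them satisfies the condition. A suitable multiple of it has all the required properties. $\bullet$

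Fix $\mu$ and $m_0$. To each $\lambda\in J_e$ assign, linearly in $\lambda$, a rational combination $Z_\lambda$ of smooth projective $e$-folds with $c_1=0$ such that $Ell(Z_\lambda)=\lambda$.

By Lemma 5.1(b) and Poincaré duality there is a class $\pi_\lambda\in H^{2k}(B,\mathbf Q)$, linear in $\lambda$, such that for each monomial $M$ as in the lemma
$$\int_B\pi_\lambda M=\begin{cases}\int_{Z_\lambda}M&\text{if $M$ involves only } s_2,\dots,s_e,\\ 0&\text{otherwise.}\end{cases} \tag{4}$$
On the right, $s_i$ refers to the tangent bundle of $Z_\lambda$. By Lemma 5.1(a) there is $\nu_\lambda\in\mathbf Q^S$, linear in $\lambda$, with
$$p_k(\nu_\lambda)=\pi_\lambda,\qquad p_i(\nu_\lambda)=0\quad(0\le i\le b,\ i\ne k).$$
The map $\lambda\mapsto\nu_\lambda$ is injective by (4). Hence
$$\Lambda=\{\lambda\in J_e:\nu_\lambda\in\mathbf Z^S\}$$
is a lattice of full rank in $J_e$, and $\|\lambda\|=\max_v|\nu_\lambda(v)|$ is a norm. None of these choices involves $m$.

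Now let $m\ge\max(3,m_0)$ and $r=\lfloor m/m_0\rfloor$. For $\lambda\in\Lambda$ with $\|\lambda\|\le r$, form a list $\mathbf v_\lambda$ of ample classes as follows. Take each $v\in S$ with multiplicity $r\mu(v)+\nu_\lambda(v)\ge0$, and add $m-rm_0$ copies of $c_1(B)$.

The sum of the list is $mc_1(B)$. Its length $l$ does not depend on $\lambda$, because $p_0(\nu_\lambda)=0$. Also $l\ge|S|>b$.

**Proposition 5.2.** For every series $Q$ as in Section 2 and every symmetric series $\Psi$ in $l$ variables,
$$\int_BQ(T_B)\Psi(\mathbf v_\lambda)-\int_BQ(T_B)\Psi(\mathbf v_0)=Q(0)^k\cdot[p_k]\Psi\cdot\varphi_Q(Z_\lambda).$$

*Proof.* The two lists have the same power sums, except that $p_k$ changes by $\pi_\lambda$. Since $2k>b$, we have $\pi_\lambda^2=0$. So the left side equals
$$\int_B\pi_\lambda\,Q(T_B)\,\frac{\partial\Psi}{\partial p_k}(\mathbf v_0).$$
The power sums of $\mathbf v_0$ are $rp_i(\mu)+(m-rm_0)s_1^i$. By (4), every term containing one of them integrates to zero. Only the constant term $[p_k]\Psi$ of the derivative survives.

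Write $Q(x)=Q(0)\exp\sum\alpha_ix^i$. Then $Q(T_B)=Q(0)^b\exp\sum\alpha_is_i$. The same formula holds on $Z_\lambda$, with $e$ in place of $b$ and with $s_1=0$. By (4) again,
$$\int_B\pi_\lambda Q(T_B)=Q(0)^{b-e}\varphi_Q(Z_\lambda).\qquad\bullet$$

## 6. Elliptic genera with a fixed Hodge diamond

We can now prove formula $(*)$.

**Theorem 6.1.** Let $e\ge12$ be even. There are a lattice $\Lambda\subset J_e$ of full rank, a norm on $J_e$, and constants $c>0$ and $d_0$ with the following property. For every $d\ge d_0$ there are a nonzero $\kappa\in R$ and Calabi-Yau $d$-folds $X_\lambda$, indexed by the $\lambda\in\Lambda$ with $\|\lambda\|\le cd$, such that

1. $Ell(X_\lambda)=Ell(X_0)+\kappa\lambda$;
2. if $\lambda\in J_e^0$, then $h^{i,j}(X_\lambda)=h^{i,j}(X_0)$ for all $i,j$.

*Proof.* Use the data of Section 5, with $m=d-b+2$ and $c=1/(2m_0)$. For large $d$ we have $cd\le r$. Put $X_\lambda=X(B;\mathbf v_\lambda)$. By Proposition 3.2 this is a Calabi-Yau manifold of dimension $d$. All the $X_\lambda$ have the same $B$, $l$ and $m$.

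Propositions 3.3 and 5.2 give the first statement, with $\kappa=Q_{ell}(0)^k\,[p_k]\Phi$.

If $\lambda\in J^0_e$, then $\varphi_{Q_0}(Z_\lambda)=0$. By Proposition 5.2, each quantity listed in Proposition 4.1 then has the same value for $X_\lambda$ as for $X_0$. This proves the second statement.

It remains to show that $\kappa\ne0$. Fix a nonzero $\lambda_1\in\Lambda$ proportional to the elliptic genus of a product of $e/2$ K3 surfaces. Then $\chi(Z_{\lambda_1})\neq0$. For large $d$ the manifold $X_{\lambda_1}$ is defined, and Propositions 4.2 and 5.2 give
$$\chi(X_{\lambda_1})-\chi(X_0)=[p_k]\Psi_\chi\cdot\chi(Z_{\lambda_1})\ne0.$$
The elliptic genus determines the Euler characteristic, so $\kappa\lambda_1\ne0$. $\bullet$

**Theorem 6.2.** In every sufficiently large dimension there are Calabi-Yau manifolds with equal Hodge numbers and distinct elliptic genera. More precisely, let $N\ge1$, and let $d$ be sufficiently large in terms of $N$.

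(a) There are at least $d^N$ Calabi-Yau $d$-folds with the same Hodge numbers and pairwise distinct elliptic genera.

(b) There are two Calabi-Yau $d$-folds with the same Hodge numbers whose elliptic genera are congruent modulo $q^N$ but not equal.

*Proof.* For (a), choose $e$ with $\dim J_e^0>N$. For large $d$ the lattice $\Lambda\cap J^0_e$ has at least $d^N$ points of norm at most $cd$. The corresponding $X_\lambda$ have the same Hodge numbers. Their elliptic genera are distinct, because $R$ is a domain and $\kappa\ne0$.

For (b), take $e=12N$ and a nonzero multiple $\lambda\in\Lambda$ of $\xi^N$. Then $\kappa\lambda$ is nonzero and divisible by $q^N$. $\bullet$

**Remark 6.3.** By Theorem 2.2 and deformation invariance, no two of the manifolds in (a) are joined by a chain of smooth deformations and birational maps. Moreover, a candidate mirror $X^*$ passes the Hodge number test either for all of them or for none. The relation $Ell(X)=(-1)^dEll(X^*)$ of [BL1] can hold for at most one of them.
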